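# An elementary proof of the Saari–Thiele bounds for exotic paraproducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saari and Thiele proved local $L^2$ bounds for an exponential and a multi-lacunary staircase paraproduct. We prove both theorems by one short argument. It quotes only the Hardy–Littlewood maximal theorem, M. Riesz's theorem and the Marcinkiewicz multiplier theorem. It does not use the Carleson–Hunt theorem, Rubio de Francia's inequality or variational estimates. The multi-lacunarity hypothesis is not needed.

## 1. Results

For a bounded measurable function $m$ on $\mathbb R^2$ and Schwartz functions $f,g$ on $\mathbb R$, let
$$B_m(f,g)(x)=\iint m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{2\pi i(\xi+\eta)x}\,d\xi\,d\eta .$$
We consider the estimate
$$\|B_m(f,g)\|_{p_3'}\le C\|f\|_{p_1}\|g\|_{p_2},\qquad \frac1{p_1}+\frac1{p_2}+\frac1{p_3}=1. \tag{1}$$

### Known results

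The two theorems of Saari and Thiele [ST] give (1), for $2<p_1,p_2,p_3<\infty$, for the following symbols.

**(A)** [ST, Theorem 1.1]. The exponential staircase
$$m_A(\xi,\eta)=\sum_{j\in\mathbb N}1_{[-j-1,-j)}(\xi)\,1_{[2^{-j},1)}(\eta).$$

**(B)** [ST, Theorem 1.4]. The staircase
$$m_B(\xi,\eta)=\sum_{j\in\mathbb N}1_{(0,\xi_j)}(\xi)\,1_{(\eta_j,\zeta_j)}(\eta),$$
where $2^{-j}\le\eta_j\le\zeta_j<2^{2-j}$, $\ 0\le\xi_j+2^{6-j}\le\xi_{j-1}$, and the set $\{\xi_j\}$ is $(d,b)$-lacunary. The constant depends on $d$, $b$ and the exponents. We will not need the definition of $(d,b)$-lacunarity.

The two proofs in [ST] are separate. The proof of (A) combines a spatial localization with the Lépingle–Bourgain variational inequality and the Coifman–Rubio de Francia–Semmes multiplier theorem. The proof of (B) uses several Whitney-type decompositions adapted to the levels of lacunarity. Both also use the Fefferman–Stein vector-valued maximal inequality and Rubio de Francia's inequality for arbitrary intervals [R2].

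The simplest previous argument I know is due to Ciccone [Ci, Theorem 1]. She treats a large class of staircases, including (A), in the range
$$2\le p_1,p_3<\infty,\qquad 1<p_2<\infty. \tag{2}$$
Her proof is a brief reduction to two deep results: the Carleson–Hunt theorem, applied to $g$, and Rubio de Francia's inequality, applied to $f$ and to the dual function.

### The theorem

**Theorem.** *Let $j$ range over a finite or infinite set of consecutive integers. Let $\xi_j$ be real numbers and $J_j$ intervals, possibly empty, such that*
$$\xi_j-\xi_{j+1}\ge 2^{-j},\qquad J_j\subset[2^{-j},2^{2-j}).$$
*Then*
$$m(\xi,\eta)=\sum_j 1_{(-\infty,\xi_j)}(\xi)\,1_{J_j}(\eta)$$
*satisfies (1) in the range (2), with a constant depending only on the exponents.*

This contains both (A) and (B).

* Cutting the exponential staircase into horizontal strips gives $m_A=\sum_{j\ge1}1_{(-\infty,-j)}(\xi)1_{[2^{-j},2^{1-j})}(\eta)$. This is the case $\xi_j=-j$, $J_j=[2^{-j},2^{1-j})$.
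* For (B), take $J_j=(\eta_j,\zeta_j)$. Then $m_B=1_{(0,\infty)}(\xi)\,m$. The extra factor projects $f$ onto positive frequencies, which is a bounded operation on $L^{p_1}$.

### What is new

The contribution is a single proof of (A) and (B) that needs none of the deep results named above. The main point is to replace the usual square function by a Lusin area function, in which the $k$-th piece of $f$ is averaged over the spatial scale of the $k$-th piece of $g$. These scales are lacunary however the $\xi_j$ are placed. As a result, the area function can be estimated by Plancherel's theorem and a geometric series.

We obtain (B) without multi-lacunarity, and with a constant independent of $d$ and $b$. I have not seen this stated before, although it can also be deduced from Ciccone's theorem and the Marcinkiewicz theorem. The passage from (A) to the curved region in [ST, Corollary 1.2] is unchanged and is not discussed here.

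Several ingredients are borrowed. The passage to the complementary staircase and the $\ell^2\times\ell^\infty\times\ell^2$ estimate appear in [Ci]. The treatment of lacunary partial sums in Step 2 is classical and is also used in [ST]. Estimating paraproducts by area functions and nontangential maximal functions goes back to Calderón [Ca]; see also [CMS]. The splitting in the Lemma is modelled on the Carleson measure estimate for BMO in [FS].

## 2. Tools

Write $P_Eu=(1_E\widehat u)^\vee$, and let $M$ be the uncentred Hardy–Littlewood maximal operator. Constants implied by $\lesssim$ depend only on the exponents. We quote three textbook facts.

**Hardy–Littlewood** [S, I.1 and III.2]. The operator $M$ is bounded on $L^p$ for $1<p\le\infty$. If $\varphi\ge0$ is even and nonincreasing on $(0,\infty)$, then $\varphi*|u|\le\|\varphi\|_1Mu$. In particular,
$$\int\frac{|u(x-z)|}{\max(\rho,|z|)^2}\,dz\le\frac4\rho\,Mu(x)\qquad(\rho>0). \tag{3}$$

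**M. Riesz** [S, IV.4]. For $1<p<\infty$, arbitrary intervals $I_1,\dots,I_N$, and functions $u_{k,y}(x)$ in $L^2(\mathbb R\times[0,1])$,
$$\Big\|\Big(\sum_k\int_0^1|P_{I_k}u_{k,y}|^2dy\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k\int_0^1|u_{k,y}|^2dy\Big)^{1/2}\Big\|_p. \tag{4}$$
This is the $L^p$ bound for the Hilbert transform on functions with values in a Hilbert space, since $P_{[a,b)}$ is a combination of two modulated Hilbert transforms. It includes the uniform bound $\|P_Iu\|_p\lesssim\|u\|_p$ for intervals and half-lines.

**Marcinkiewicz** [S, IV.6]. If $E\subset(0,\infty)$ meets each $[2^l,2^{l+1})$, $l\in\mathbb Z$, in a possibly empty interval, then
$$\|P_Eu\|_p\lesssim\|u\|_p\qquad(1<p<\infty). \tag{5}$$

We use one kind of cutoff. For a bounded interval $I$ and $\delta>0$, let $T_{I,\delta}$ be the Fourier multiplier with the trapezoidal symbol
$$\max\Big(0,\,1-\frac{\operatorname{dist}(\xi,I)}\delta\Big)=\frac1\delta\,\big(1_{I+[-\delta/2,\delta/2]}*1_{[-\delta/2,\delta/2]}\big)(\xi).$$
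Its convolution kernel satisfies
$$|K_{I,\delta}(z)|=\frac{|\sin(\pi(|I|+\delta)z)\,\sin(\pi\delta z)|}{\pi^2\delta z^2}\le\min\Big(|I|+\delta,\ \frac1{\delta z^2}\Big). \tag{6}$$
The second bound in the minimum does not depend on $I$.

## 3. The area function

**Lemma.** *Let $\delta_1,\dots,\delta_N$ be distinct integer powers of $2$. Let $I_1,\dots,I_N$ be bounded intervals such that no point lies in more than three of the sets $I_k+(-\delta_k,\delta_k)$. For a Schwartz function $u$ put*
$$Au(x)=\Big(\sum_k\int_0^1|P_{I_k}u(x+y/\delta_k)|^2\,dy\Big)^{1/2}.$$
*Then $\|Au\|_p\lesssim\|u\|_p$ for $2\le p<\infty$.*

*Proof.* Let $T_k=T_{I_k,\delta_k}$, and define $\widetilde A$ like $A$, with $T_k$ in place of $P_{I_k}$. Since $P_{I_k}T_k=P_{I_k}$, inequality (4) with $u_{k,y}=(T_ku)(\cdot+y/\delta_k)$ gives $\|Au\|_p\lesssim\|\widetilde Au\|_p$.

Let $q=(p/2)'\in(1,\infty]$, and take $w\ge0$ with $\|w\|_q=1$. Let $w_k(x)$ be the mean of $w$ over $[x-1/\delta_k,x]$. By Fubini's theorem,
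$$\int(\widetilde Au)^2w=\sum_k\int|T_ku|^2w_k=\int_0^\infty\sum_k\int_{\{w_k>\lambda\}}|T_ku|^2\,dx\,d\lambda. \tag{7}$$

Fix $\lambda>0$, put $\Omega=\{2Mw>\lambda\}$, and split $u=u1_\Omega+u1_{\Omega^c}$. Plancherel's theorem and the overlap hypothesis give
$$\sum_k\|T_k(u1_\Omega)\|_2^2\le3\int_\Omega|u|^2 .$$

For the other piece we may assume $\Omega\ne\mathbb R$. Put $d(x)=\operatorname{dist}(x,\Omega^c)$. If $w_k(x)>\lambda$, then the mean of $w$ over $(x-1/\delta_k,x+1/\delta_k)$ exceeds $\lambda/2$, so this interval lies in $\Omega$. Hence $x\in\Omega$ and $\delta_kd(x)\ge1$. For such $x$ and $k$, (6) and (3) give
$$|T_k(u1_{\Omega^c})(x)|\le\int_{|z|\ge d(x)}\frac{|u(x-z)|}{\delta_kz^2}\,dz\le\frac{4\,Mu(x)}{\delta_kd(x)}.$$
Since the $\delta_k$ are distinct powers of $2$, the sum of $(\delta_kd(x))^{-2}$ over those $k$ with $\delta_kd(x)\ge1$ is at most $4/3$.

Adding the two pieces, we obtain
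$$\sum_k\int_{\{w_k>\lambda\}}|T_ku|^2\lesssim\int_{\{2Mw>\lambda\}}(Mu)^2 .$$
Inserting this in (7) gives
$$\int(\widetilde Au)^2w\lesssim\int(Mu)^2Mw\le\|Mu\|_p^2\,\|Mw\|_q\lesssim\|u\|_p^2 .$$
The supremum of the left side over $w$ is $\|\widetilde Au\|_p^2$. ∎

## 4. Proof of the Theorem

The partial sums of $m$ are bounded by $2$. By dominated convergence and Fatou's lemma, it therefore suffices to treat finite sums. Splitting into three residue classes, we may also restrict the sum to $j=j_0+3n$, $0\le n\le N$. For this $j$ write $a_n=\xi_j$, $E_n=J_j$ and $\delta_n=2^{-j}$. Then
$$\delta_{n+1}=\delta_n/8,\qquad a_n-a_{n+1}\ge\delta_n,\qquad E_n\subset[\delta_n,4\delta_n). \tag{8}$$

**Step 1. Summation by parts.** Put
$$I_k=[a_k,a_{k-1})\quad(1\le k\le N),\qquad G_k=\sum_{n=k}^NP_{E_n}g\quad(0\le k\le N).$$
The half-line $(-\infty,a_n)$ is obtained from $(-\infty,a_0)$ by removing $I_1,\dots,I_n$. Hence
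$$\sum_{n=0}^N(P_{(-\infty,a_n)}f)(P_{E_n}g)=(P_{(-\infty,a_0)}f)\,G_0-F,\qquad F=\sum_{k=1}^N(P_{I_k}f)\,G_k .$$
By (5), $\|G_0\|_{p_2}\lesssim\|g\|_{p_2}$. So the first term on the right satisfies (1), by Hölder's inequality and Riesz's theorem. It remains to bound $F$.

**Step 2. A pointwise bound for $G_k$.** By (8), $E_n\subset[0,4\delta_k]$ for $n\ge k$, and $E_n\subset[8\delta_k,\infty)$ for $n<k$. Thus $G_k=K*G_0$ with $K=K_{[0,4\delta_k],\delta_k}$. For $0\le y\le1$, estimate (6) gives
$$|K(z+y/\delta_k)|\le\frac{20}{\delta_k\max(1/\delta_k,|z|)^2};$$
use the first bound in (6) when $|z|\le2/\delta_k$ and the second otherwise. By (3),
$$|G_k(x+y/\delta_k)|\lesssim MG_0(x)\qquad(0\le y\le1). \tag{9}$$

**Step 3. Duality.** The Fourier transform of $(P_{I_k}f)G_k$ is supported in
$$I_k'=[a_k,\ a_{k-1}+4\delta_k]\supset I_k .$$
By (8), $I_k'+(-\delta_k,\delta_k)\subset(a_{k+1},a_{k-2})$, where $a_{-1}=\infty$ and $a_{N+1}=-\infty$. No point lies in more than three of these intervals. So the Lemma applies to both families $(I_k)$ and $(I_k')$. Call the two area functions $A$ and $A'$.

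Let $h$ be a Schwartz function. By Plancherel's theorem,
$$\int F\,\overline h=\sum_k\int(P_{I_k}f)\,G_k\,\overline{P_{I_k'}h}.$$
In the $k$-th integral replace $x$ by $x+y/\delta_k$, and average over $y\in[0,1]$. Then (9) and the Cauchy–Schwarz inequality in $(k,y)$ give
$$\Big|\int F\,\overline h\Big|\le\int\sum_k\int_0^1\big|(P_{I_k}f)\,G_k\,P_{I_k'}h\big|(x+y/\delta_k)\,dy\,dx\lesssim\int Af\cdot MG_0\cdot A'h .$$
By Hölder's inequality, the Lemma and the maximal theorem, the last integral is
$$\lesssim\|f\|_{p_1}\|G_0\|_{p_2}\|h\|_{p_3}\lesssim\|f\|_{p_1}\|g\|_{p_2}\|h\|_{p_3}.$$
Hence $\|F\|_{p_3'}\lesssim\|f\|_{p_1}\|g\|_{p_2}$. This proves the Theorem, and with it (A) and (B). ∎

## 5. Two remarks

**For (A) alone, Section 3 can be skipped.** In Step 3 take $y=0$ instead of averaging. One then needs $L^p$ bounds, $p\ge 2$, for the ordinary square functions of $(I_k)$ and $(I_k')$. In case (A) the $a_k$ are distinct integers and $I_k\subset I_k'\subset[a_k,a_k+4]$. By (4), it suffices to bound the square function of the operators $T_k=T_{[a_k,a_k+4],1}$.

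These have kernels $K(z)e^{2\pi ia_kz}$ with $K=K_{[0,4],1}$. The classical argument for equal intervals [R1] now applies. Bessel's inequality, Cauchy–Schwarz and (6) give
$$\sum_k|T_ku(x)|^2\le\int_0^1\Big|\sum_{n\in\mathbb Z}K(z+n)\,u(x-z-n)\Big|^2dz\lesssim\big(|K|*|u|^2\big)(x).$$
Young's inequality in $L^{p/2}$ finishes the proof.

**The input (5) is itself a consequence of the Theorem.** Take finitely many intervals $J_j\subset[2^{-j},2^{1-j})$ with union $E$, and put $\xi_j=R+2^{1-j}$. As $R\to\infty$, $B_m(f,g)\to f\,P_Eg$ pointwise. The Theorem and Fatou's lemma give $\|f\,P_Eg\|_{p_3'}\lesssim\|f\|_{p_1}\|g\|_{p_2}$. The converse of Hölder's inequality yields (5) for these sets $E$, and a limit yields the general case. So the only Littlewood–Paley theory we use is a linear statement that every proof of the Theorem must contain.
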